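# Singularities for a nonlocal transport equation through the measure of level sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the blow-up theorem of Córdoba, Córdoba and Fontelos for a scalar transported by its Hilbert transform. The reciprocal of the measure of the superlevel sets, integrated over the levels, satisfies a Riccati inequality. No symmetry or monotonicity of the data is needed.

## 1. Introduction

The subject of this note is the equation

$$\theta_t-(H\theta)\,\theta_x=0,\qquad x\in\mathbb R, \tag{1.1}$$

in which the Hilbert transform $H$ and its derivative $\Lambda=\partial_xH$ are given by

$$Hf(x)=\frac1\pi\,PV\!\int\frac{f(y)}{x-y}\,dy,\qquad \Lambda f(x)=\frac1\pi\,PV\!\int\frac{f(x)-f(y)}{(x-y)^2}\,dy .$$

It is a nonlocal relative of Burgers' equation, and it appears in the work of Baker, Li and Morlet [2] as a model for vortex sheets. Córdoba, Córdoba and Fontelos [3, Theorem 2.1] proved that $\|\theta_x\|_{L^\infty}$ blows up in finite time whenever $\theta_0\in C^{1+\varepsilon}$ is even, nonnegative and compactly supported, with $\max\theta_0=\theta_0(0)=1$. Their proof rests on the inequality

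$$-\int_0^\infty\frac{f_x\,Hf}{x^{1+\delta}}\,dx\ \ge\ C_\delta\int_0^\infty\frac{f^2}{x^{2+\delta}}\,dx \tag{1.2}$$

for even $f$ with $f(0)=0$, which they obtain from the Mellin transform and contour integration. They removed the symmetry assumption in [4] by means of further inequalities of this type.

Several real-variable proofs have been found since then. Those of Kiselev [7] and of Li and Rodrigo [8, §2], and the telescoping and barrier arguments of Silvestre and Vicol [11], require even data which decrease on $(0,\infty)$. They therefore cover only part of the theorem. Monotonicity can be avoided in at least three ways. Li and Rodrigo [8, §4] obtain (1.2) with $\delta=0$ by folding the kernel with the help of evenness and then integrating by parts across its singularity. Silvestre and Vicol [11, §3] follow $\Lambda\theta$ along the trajectory of a maximum, using a formula for $\Lambda(f\Lambda f)$ derived from the identity $2H(fHf)=(Hf)^2-f^2$. They also give a proof by De Giorgi iteration [11, §5], found independently by Chan and Vasseur and adapted to manifolds in [1]. A recent account of the literature is given in [13].

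The proof below needs no weighted inequality, product identity, integration by parts or iteration, and no symmetry has to be propagated in time. A set carried by the flow loses measure at a rate equal to the integral of $\Lambda\theta$ over it. For a superlevel set we bound this integral from below, using only that the kernel of $\Lambda$ is a positive decreasing function of $|x-y|$. A Riccati inequality then follows in one line.

The closest earlier argument is the De Giorgi proof of [11], which exploits the same compression through the decay of $\int(\theta-s)_+\,dx$. Integration over superlevel sets is the basic step of Talenti's symmetrization method [12]; see [6] for the fractional Laplacian. The elementary bound (2.5) is known from the level set proof of the fractional Sobolev inequality by Savin and Valdinoci [10], [5, Lemma 6.1]. The plan of dominating a solution of a Riccati inequality by $\|\theta_x\|_{L^\infty}$ is that of [3]. What appears to be new is the functional $J$ of Section 2 and the closed inequality it satisfies.

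The whole blow-up argument is in Section 2. Section 3, which is standard and is not used in Section 2, shows that the solution exists and that it cannot break down while its gradient stays bounded. We do not consider the viscous equation, which is also studied in [3].

## 2. Blow-up in finite time

Fix $0<\varepsilon<1$. By a solution on $[0,T)$ we mean a function $\theta\in C^1(\mathbb R\times[0,T))$ which satisfies (1.1) and is bounded in $C^{1+\varepsilon}(\mathbb R)\cap L^2(\mathbb R)$ on compact time intervals. Of the initial datum we ask only that

$$\theta_0\in C^{1+\varepsilon}(\mathbb R),\qquad \operatorname{Supp}\theta_0\subset[-L,L],\qquad \max\theta_0=1 .$$

This includes all the data of [3, Theorem 2.1].

The functions $H\theta$ and $\Lambda\theta$ are continuous, and bounded on compact time intervals. Hence the flow $X(a,t)$ of the velocity $-H\theta$ consists of increasing $C^1$ diffeomorphisms of $\mathbb R$, with

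$$\theta(X(a,t),t)=\theta_0(a),\qquad \partial_tX_a=-\Lambda\theta(X,t)\,X_a .$$

For $0<s<1$ let $E_s(t)=\{x:\theta(x,t)>s\}$, and let $m(s,t)$ be its Lebesgue measure. Then:

- $\theta(\cdot,t)$ has compact support and maximum $1$;
- $E_s(t)=X(E_s(0),t)$, so that $m(s,t)=\int_{E_s(0)}X_a\,da$ and

$$\partial_t m(s,t)=-\int_{E_s(t)}\Lambda\theta\,dx . \tag{2.1}$$

**Theorem 2.1.** *For every such $\theta_0$, the norm $\|\theta_x\|_{L^\infty}$ blows up in finite time. More precisely, if $\theta$ is a solution on $[0,T)$, then $T\le 2\pi L$ and*

$$\|\theta_x\|_{L^\infty}(t)\ \ge\ \frac{\pi}{2\pi L-t},\qquad 0\le t<T .$$

*Proof.* Define

$$J(t)=\int_0^{1/2}\frac{ds}{m(s,t)} .$$

For $s\le\frac12$, the set $E_s(t)$ contains the open interval of length $1/\|\theta_x\|_{L^\infty}$ centered at a maximum point. Thus $1/m\le\|\theta_x\|_{L^\infty}$. Since also $m(s,0)\le 2L$, we have

$$J(t)\le\tfrac12\|\theta_x\|_{L^\infty}(t),\qquad J(0)\ge\frac1{4L}. \tag{2.2}$$

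The growth of $J$ comes from the following lemma.

**Lemma 2.2.** *Let $f\in C^{1+\varepsilon}(\mathbb R)$ have compact support, and write $E_s=\{f>s\}$ and $m(s)=|E_s|$. Then, for $0<s<\max f$,*

$$\int_{E_s}\Lambda f\,dx\ \ge\ \frac4\pi\,m(s)\int_0^s\frac{d\sigma}{m(\sigma)} . \tag{2.3}$$

*Proof.* The pairs $(x,y)\in E_s\times E_s$ cancel by antisymmetry, which leaves

$$\int_{E_s}\Lambda f\,dx=\frac1\pi\int_{E_s}\int_{E_s^c}\frac{f(x)-f(y)}{(x-y)^2}\,dy\,dx . \tag{2.4}$$

(Restrict to $|x-y|>r$ and let $r\to0$. The convergence is uniform on the left because $f\in C^{1+\varepsilon}$, and monotone on the right.)

For $x\in E_s$ and $y\notin E_s$ we have

$$f(x)-f(y)\ \ge\ s-f(y)\ \ge\ \int_0^s\mathbf 1_{E_\sigma^c}(y)\,d\sigma .$$

Since $E_\sigma^c\subset E_s^c$ for $\sigma<s$, the inner integral in (2.4) is at least $\int_0^s\int_{E_\sigma^c}(x-y)^{-2}\,dy\,d\sigma$.

Let $I$ be the interval of length $m(\sigma)$ centered at $x$. The sets $I\setminus E_\sigma$ and $E_\sigma\setminus I$ have the same measure, and the kernel is larger on the first. Therefore

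$$\int_{E_\sigma^c}\frac{dy}{(x-y)^2}\ \ge\ \int_{I^c}\frac{dy}{(x-y)^2}=\frac4{m(\sigma)} . \tag{2.5}$$

Integration over $\sigma\in(0,s)$ and $x\in E_s$ gives (2.3). $\square$

We return to the theorem. By (2.1), $|\partial_t(1/m)|\le\|\Lambda\theta\|_{L^\infty}\|\theta_x\|_{L^\infty}$ for $s\le\frac12$, so $J$ may be differentiated under the integral sign. From (2.1) and (2.3),

$$J'(t)=\int_0^{1/2}\frac{1}{m(s,t)^2}\int_{E_s(t)}\Lambda\theta\,dx\,ds\ \ge\ \frac4\pi\iint_{0<\sigma<s<1/2}\frac{d\sigma\,ds}{m(\sigma,t)\,m(s,t)}=\frac2\pi\,J(t)^2 .$$

Hence $(1/J)'\le-2/\pi$, and (2.2) yields

$$0<\frac{2}{\|\theta_x\|_{L^\infty}(t)}\le\frac1{J(t)}\le 4L-\frac{2t}{\pi},\qquad 0\le t<T .$$

Both assertions of Theorem 2.1 follow. $\square$

*Remark 2.3.* The level $\frac12$ in the definition of $J$ can be replaced by any $h\in(0,1)$. Letting $h\to1$ and using the Cauchy–Schwarz inequality, we find

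$$T\le\frac\pi2\Big(\int_0^1\frac{ds}{m(s,0)}\Big)^{-1}\le\frac\pi2\int_0^1m(s,0)\,ds\le\frac\pi2\,\|\theta_0\|_{L^1}.$$

*Remark 2.4.* The argument does not depend on the dimension. Suppose that $\theta_t+u\cdot\nabla\theta=0$ in $\mathbb R^n$, with $\operatorname{div}u=-(-\Delta)^{\beta/2}\theta$ and $0<\beta<2$. The kernel is now a positive multiple of $|x-y|^{-n-\beta}$. With a ball in place of $I$, the right side of (2.5) becomes $c\,m(\sigma)^{-\beta/n}$. So, for smooth compactly supported solutions with maximum $1$, the quantity $J=\int_0^{1/2}m^{-\beta/n}\,ds$ satisfies $J'\ge c'J^2$. For gradient velocities, blow-up in this setting was proved by Jiu and Zhang with De Giorgi's method (see the account in [13]).

## 3. Existence and continuation

Theorem 2.1 expresses blow-up as the proof in [3] does, by a lower bound which holds as long as the solution exists and which diverges in finite time. We now check that the solution exists, and that its gradient is unbounded as $t$ approaches the maximal time of existence. The arguments are of the kind familiar from the Euler equations [9, Chapters 3 and 4].

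Let $[\,\cdot\,]_\varepsilon$ denote the Hölder seminorm, and set

$$\|f\|=\|f\|_{L^2}+\|f\|_{L^\infty}+\|f_x\|_{L^\infty}+[f_x]_\varepsilon .$$

We use two classical facts: $H$ is an isometry of $L^2$, and $[Hg]_\varepsilon\le C_\varepsilon[g]_\varepsilon$ for compactly supported $g\in C^\varepsilon$ (Privalov's theorem). For compactly supported $f\in C^{1+\varepsilon}$ we have

$$\Lambda f(x)=\frac1\pi\int_0^\infty\frac{2f(x)-f(x+z)-f(x-z)}{z^2}\,dz .$$

Splitting this integral at $z=r\in(0,1]$ and at $z=1$, and applying Privalov's theorem to $f_x$, we get

$$\|\Lambda f\|_{L^\infty}\le C\Big(r^\varepsilon[f_x]_\varepsilon+\|f_x\|_{L^\infty}\log\frac1r+\|f\|_{L^\infty}\Big),\qquad [\Lambda f]_\varepsilon\le C[f_x]_\varepsilon . \tag{3.1}$$

Splitting the integral for $Hf$ at distance $1$ gives $\|Hf\|_{L^\infty}\le C(\|f_x\|_{L^\infty}+\|f\|_{L^2})$.

**Lemma 3.1.** *Let $u$ and $u_x$ be continuous and bounded on $\mathbb R\times[0,\tau]$, with $[u_x]_\varepsilon$ bounded. Let $\theta$ solve $\theta_t+u\theta_x=0$ with a compactly supported datum $\theta_0\in C^{1+\varepsilon}$. Then*

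$$[\theta_x]_\varepsilon(t)\le[\theta_0']_\varepsilon+\int_0^t\Big(2\|u_x\|_{L^\infty}[\theta_x]_\varepsilon+[u_x]_\varepsilon\|\theta_x\|_{L^\infty}\Big)dt', \tag{3.2}$$

$$\|\theta\|(t)\le\|\theta_0\|\exp\Big(2\int_0^t\big(\|u_x\|_{L^\infty}+[u_x]_\varepsilon\big)dt'\Big). \tag{3.3}$$

*Proof.* Let $X$ be the flow of $u$. The function $\omega(a,t)=\theta_x(X(a,t),t)=\theta_0'(a)/X_a$ satisfies $\omega_t=-u_x(X,t)\,\omega$. For $a\ne b$ it follows that

$$D=\frac{\omega(a,t)-\omega(b,t)}{|X(a,t)-X(b,t)|^\varepsilon}\quad\text{satisfies}\quad |D_t|\le(1+\varepsilon)\|u_x\|_{L^\infty}|D|+[u_x]_\varepsilon\|\theta_x\|_{L^\infty}.$$

By Gronwall's inequality, $D$ is bounded uniformly in $a$ and $b$. Integrating in time and taking the supremum gives (3.2).

The norm $\|\theta\|_{L^\infty}$ is constant, while $|\omega|$ and $\|\theta\|_{L^2}=(\int\theta_0^2X_a\,da)^{1/2}$ grow at relative rate at most $\|u_x\|_{L^\infty}$. Adding these estimates to (3.2) and applying Gronwall's inequality gives (3.3). $\square$

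**Theorem 3.2.** *Each $\theta_0$ as in Section 2 gives rise to a unique maximal solution of (1.1). Its lifespan $T$ satisfies $0<T\le2\pi L$, and*

$$\int_0^T\|\theta_x\|_{L^\infty}\,dt=\infty .$$

*In particular, $\limsup_{t\to T}\|\theta_x\|_{L^\infty}(t)=\infty$.*

*Proof.* Put $\theta^0(x,t)=\theta_0(x)$, and let $\theta^{n+1}$ be the solution of the linear equation with $u=-H\theta^n$ and datum $\theta_0$. By (3.1) with $r=1$, (3.3) and induction, $\|\theta^n\|\le2\|\theta_0\|$ on $[0,\tau]$, where $\tau=c/\|\theta_0\|$ and $c=c(\varepsilon)$ is small.

For $n\ge1$ the difference $d^n=\theta^{n+1}-\theta^n$ vanishes at $t=0$ and solves

$$d^n_t-(H\theta^n)\,d^n_x=(Hd^{n-1})\,\theta^n_x .$$

Multiplying by $d^n$ and integrating, we obtain

$$\frac{d}{dt}\|d^n\|_{L^2}^2\le C\|\theta_0\|\big(\|d^n\|_{L^2}^2+\|d^{n-1}\|_{L^2}^2\big).$$

After decreasing $c$, this makes $\sup_{[0,\tau]}\|d^n\|_{L^2}$ decay geometrically. Interpolating with the bound on $\|\theta^n\|$, we see that $\theta^n$, $\theta^n_x$, $H\theta^n$, and therefore $\theta^n_t$, converge uniformly. The limit is a solution. The same $L^2$ estimate, applied to the difference of two solutions, gives uniqueness. So there is a unique maximal solution, and $T\le2\pi L$ by Theorem 2.1.

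Suppose now that $\int_0^T\|\theta_x\|_{L^\infty}\,dt<\infty$, and let $N=e+[\theta_x]_\varepsilon$. The choice $r=N^{-1/\varepsilon}$ in (3.1) gives

$$\|\Lambda\theta\|_{L^\infty}\le C(1+\|\theta_x\|_{L^\infty})\log N,$$

with $C$ depending on $\varepsilon$ and $\|\theta_0\|_{L^\infty}$. Then (3.2) implies

$$N(t)\le R(t):=N(0)+C\int_0^t(1+\|\theta_x\|_{L^\infty})\,N\log N\,dt' .$$

Hence $(\log\log R)'\le C(1+\|\theta_x\|_{L^\infty})$ almost everywhere, and $N$ is bounded on $[0,T)$. Consequently $\|\Lambda\theta\|_{L^\infty}+[\Lambda\theta]_\varepsilon$ is integrable on $[0,T)$, and $\|\theta\|$ is bounded there by (3.3). Restarting the construction at a time close enough to $T$ extends the solution beyond $T$, a contradiction. $\square$
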